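\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\gdn}{\mathbb{G}_{d,n}}
\newcommand{\base}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The restriction formula by Newton interpolation]
{The determinantal restriction formula for the Grassmannian
by Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15}

\begin{abstract}
We give a one-page proof of the determinantal formula for the restriction
of an equivariant Schubert class of the Grassmannian to a torus fixed point.
The class, multiplied by the Vandermonde determinant, is expanded by Newton
interpolation, and the terms that survive are the terms of the determinant.
The equivariant Giambelli formula follows as a corollary.
\end{abstract}

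\maketitle

A class in the torus equivariant cohomology of the Grassmannian is determined
by its restrictions to the fixed points. For a Schubert class, each of these
restrictions is a ratio of two determinants. This is the main theorem of
Lakshmibai, Raghavan, and Sankaran~\cite{lrs}, who obtain it from a Gr\"obner
degeneration and an induction on families of lattice paths, and who deduce
from it an equivariant Giambelli formula.

Our purpose is to prove the restriction formula
(Theorem~\ref{trestr} in \S\ref{srestr}) as directly as possible.
The idea is this. All the restrictions of a Schubert class are values of one
polynomial in $d$ variables (Theorem~\ref{teval} in \S\ref{seval}).
Multiply that polynomial by the Vandermonde determinant and interpolate on a
grid. The product has low degree, so only its values on a corner of the grid
are needed. On that corner it vanishes except at $d!$ points, and these
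contribute the $d!$ terms of the determinant.

Short proofs of the formula already exist, and those known to us are of three
kinds. The first resolves the singularities of the Schubert variety and
computes a push-forward; it goes back to Kempf and Laksov~\cite{kl}, and a
recent version is in~\cite{oetjen}. The second starts from the equivariant
Chevalley formula. Anderson and Nigro~\cite{an} diagonalize the Chevalley
operator on an exterior power, and Ikeda~\cite{ikeda} uses the corresponding
recurrence for the Lagrangian Grassmannian; see \cite{laksov,labelle} for
related uses of exterior powers. The third kind is due to Knutson and
Tao~\cite[Lemma~1 and \S6]{kt}; see also \cite{fr}, \cite[\S5]{mihalcea},
and \cite[\S3.5]{anderson}. It rests on the principle that a Schubert class
is determined by its degree, its support, and its value at one fixed point.

The third is the simplest of these and the closest to ours. We owe that
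principle to it, and what we save is steps and prerequisites. There the ratio
of determinants is given in advance. One shows that it is a polynomial and
defines a class, proves its vanishing property, and evaluates it at one fixed
point. One then applies a uniqueness lemma, which depends on the congruences
of Goresky, Kottwitz, and MacPherson~\cite{gkm} or else on the Schubert basis
theorem. Here nothing has to be proved about the determinant, because it is
the outcome of the computation. Neither the congruences nor the basis theorem
is needed, because after multiplication by the Vandermonde determinant the
problem lives on a product grid, where the Newton polynomials are visibly a
triangular basis. The one thing added is Theorem~\ref{teval}, whose proof
is a change of torus. We use no resolution, Chevalley formula, or localization
theorem, and nothing from the theory of symmetric functions.

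The two tools are not new. Lifting a class from the Grassmannian to the space
of matrices is standard~\cite{fr,km}. Newton interpolation on a corner of a
grid is classical; Petrov~\cite[\S2]{petrov} applies it to counting formulas
of hook-length type, and Okounkov~\cite{okounkov} treats its symmetric
analogue, which includes the factorial Schur functions. We have not found the
two combined as they are below.

The proof of the restriction formula is contained in
\S\S\ref{srestrproof}--\ref{seval}. For completeness we also state the
Giambelli formula of~\cite{lrs} in \S\ref{sgiam} and deduce it in
\S\ref{sgiamproof}.

\section{The set up}\label{ssetup}

Let $1\leq d\leq n$, and let $\gdn$ be the Grassmannian of $d$-dimensional
subspaces of~$\CC^n$. Let $b_1,\ldots,b_n$ be the standard basis, and let
$T\subseteq B$ be the groups of diagonal and of upper triangular matrices in
$GL_n(\CC)$. Cohomology has integer coefficients. We have
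$\base:=H_T^*(\mathrm{pt})=\mathbb{Z}[\epsilon_1,\ldots,\epsilon_n]$, where
$\epsilon_k$ is the weight of $T$ on $b_k$.

Write $I(d,n)$ for the set of $d$-element subsets of $\{1,\ldots,n\}$, each
listed in increasing order as $u=(u_1,\ldots,u_d)$. The span $e^u$ of
$b_{u_1},\ldots,b_{u_d}$ is a $T$-fixed point. The Schubert variety $X(u)$ is
the closure of the cell $Be^u$. Its class in $H_T^*(\gdn)$ is written
$[X(u)]$, and the restriction of this class to $e^v$ is written
$[X(u)]|_v\in\base$. For any $d$-tuple $a$ of integers, put
$|a|:=a_1+\cdots+a_d$.

We use two elementary properties of the class $[Y]\in H_K^{2c}(Z)$ of a
$K$-stable subvariety $Y$ of codimension $c$ in a nonsingular variety $Z$,
where $K$ is a torus; see \cite[Chapters~2 and~3]{af}.
\begin{itemize}
\item[(A)] Its formation commutes with pull-back along smooth equivariant maps,
open inclusions among them, and with change of torus along a homomorphism
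$K'\to K$. In particular $[Y]$ restricts to zero at a fixed point outside $Y$.
\item[(B)] If $Z$ is a $K$-module, then $H_K^*(Z)=H_K^*(\mathrm{pt})$. If
moreover $Y$ is a submodule, then $[Y]$ is the product of the weights of $Z/Y$.
\end{itemize}

We also use the echelon form of a cell. The column spans of the $n\times d$
matrices whose rows $u_1,\ldots,u_d$ form the identity matrix make up an open
subset $\mathbb{A}^u$ of $\gdn$. It is a $T$-module with origin $e^u$, in which
the position $(r,j)$, $r\notin u$, has weight $\epsilon_r-\epsilon_{u_j}$. The
cell $Be^u$ is the submodule where the entries with $r>u_j$ vanish. Hence
\begin{equation}\label{edim}
\dim X(u)=|u|-\binom{d+1}{2},\qquad
\operatorname{codim}X(u)=nd-|u|-\binom{d}{2}.
\end{equation}

\section{The equivariant Giambelli formula}\label{sgiam}

For $0\leq p\leq n-d$, let $[p]$ be the class of the special Schubert variety
indexed by $(n-d+1-p,\,n-d+2,\ldots,n)$. For all other integers $p$, let
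$[p]:=0$. It is convenient to put $\epsilon_k:=0$ for $k\leq0$. Given $u$ in
$I(d,n)$ and $1\leq i,j\leq d$, set $\lambda_i:=n-d+i-u_i$ and
\[
u[i,j]:=\sum_{k=0}^{j-1}(-1)^k\,
h_k(\epsilon_{u_i-j+1+k},\ldots,\epsilon_{u_i})\,[\lambda_i+j-i-k],
\]
where $h_k$ is the sum of all monomials of degree $k$ in its arguments.

\begin{theorem}[{\cite[Theorem~1]{lrs}}]\label{tgiam}
For every $u$ in $I(d,n)$, we have
$[X(u)]=\det\bigl(u[i,j]\bigr)_{1\leq i,j\leq d}$ in $H_T^*(\gdn)$.
\end{theorem}

\section{The determinantal formula for the restriction}\label{srestr}

For an integer $r\leq n$, define the Newton polynomial
\[
f_r(z):=\prod_{r<k\leq n}(\epsilon_k-z).
\]
It has degree $n-r$ and leading coefficient $\pm1$. Write
\[
\Delta(x_1,\ldots,x_d):=\det\bigl(x_j^{\,i-1}\bigr)=\prod_{i<j}(x_j-x_i).
\]

\begin{theorem}[{\cite[Theorem~2]{lrs}}]\label{trestr}
For all $u$ and $v$ in $I(d,n)$,
\[
[X(u)]|_v=
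\frac{\det\bigl(f_{u_i}(\epsilon_{v_j})\bigr)_{1\leq i,j\leq d}}
{\Delta(\epsilon_{v_1},\ldots,\epsilon_{v_d})}.
\]
\end{theorem}

\noindent
The entry $f_{u_i}(\epsilon_{v_j})$ is the one written $\mu_n^{u_i+1}(v_j)$
in~\cite{lrs}.

\section{Proof of the Giambelli formula}\label{sgiamproof}

We deduce Theorem~\ref{tgiam} from Theorem~\ref{trestr} by a shortened form of
the matrix factorization in~\cite[\S4]{lrs}. A class in $H_T^*(\gdn)$ that
restricts to zero at every fixed point is zero~\cite[\S2]{kt}; this fact is
used only in the present section. So fix $v$, and put $y_s:=\epsilon_{v_s}$
and $w_s:=\prod_{t\neq s}(y_t-y_s)^{-1}$.

For every integer $r\leq n$ we have
\begin{equation}\label{especial}
[n-d+1-r]|_v=\sum_{s=1}^d w_s\,f_r(y_s).
\end{equation}
To see this, consider the determinant whose rows are the values of
$f_r,f_{n-d+2},\ldots,f_n$ at $y_1,\ldots,y_d$. Its last $d-1$ rows reduce to
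the values of $(-z)^{d-2},\ldots,(-z)^0$. The cofactor of position $(1,s)$ is
therefore $(-1)^{s-1}\Delta(y_1,\ldots,\widehat{y_s},\ldots,y_d)=w_s\Delta(y)$,
and the determinant is $\Delta(y)$ times the right side of~\eqref{especial}.
For $1\leq r\leq n-d+1$, apply Theorem~\ref{trestr}. For the other $r$ both
sides of~\eqref{especial} vanish, since the first row is either zero or a
repetition of another row.

Next, $-zf_r=f_{r-1}-\epsilon_rf_r$. Induction on $m$, using the rule
$h_k(t,\ldots)=h_k(\ldots)+t\,h_{k-1}(t,\ldots)$, gives
\[
(-z)^mf_r=\sum_{k=0}^m(-1)^k\,
h_k(\epsilon_{r-m+k},\ldots,\epsilon_r)\,f_{r-m+k}.
\]
Taking $r=u_i$ and $m=j-1$ and applying~\eqref{especial} to each term, we get
\[
u[i,j]|_v=\sum_{s=1}^d f_{u_i}(y_s)\,w_s\,(-y_s)^{j-1}.
\]
Thus $\bigl(u[i,j]|_v\bigr)$ is a product of three matrices. Their determinants
are $\det\bigl(f_{u_i}(y_s)\bigr)$, $(-1)^{\binom d2}\Delta(y)^{-2}$, and
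$(-1)^{\binom d2}\Delta(y)$. By Theorem~\ref{trestr}, the product of these is
$[X(u)]|_v$. \qed

\section{Proof of the restriction formula}\label{srestrproof}

Fix $u$. Call an element $a$ of $\{1,\ldots,n\}^d$ a \emph{node}, and put
$\epsilon_a:=(\epsilon_{a_1},\ldots,\epsilon_{a_d})$. Theorem~\ref{teval},
proved in the next section, provides a polynomial $P$ in
$\base[x_1,\ldots,x_d]$, of degree at most $\operatorname{codim}X(u)$ in
the~$x_j$, such that $P(\epsilon_a)=[X(u)]|_v$ whenever $a$ lists the elements
of $v$ in some order. Set
\[
Q:=\Delta\cdot P,\qquad F_a:=f_{a_1}(x_1)\cdots f_{a_d}(x_d).
\]
By~\eqref{edim}, $Q$ has degree at most $nd-|u|$ in the $x_j$, while $F_a$ has
degree $nd-|a|$.

We first read off the values of $Q$ at the nodes $a$ with $|a|\geq|u|$:
\begin{equation}\label{evalues}
Q(\epsilon_a)=
\begin{cases}
\sgn(\sigma)\,F_a(\epsilon_a)
 &\text{if $a=(u_{\sigma(1)},\ldots,u_{\sigma(d)})$ for some $\sigma\in S_d$,}\\
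0&\text{otherwise.}
\end{cases}
\end{equation}
If $a$ has a repeated entry, then $\Delta(\epsilon_a)=0$. If $a$ lists a set
$v\neq u$, then the cell $Be^v$ has dimension at least that of $Be^u$, so it
cannot lie in the boundary of $Be^u$. Thus $e^v\notin X(u)$, and
$P(\epsilon_a)=0$ by~(A). Finally, the cell $Be^u$ is closed in
$\mathbb{A}^u$, so it equals $X(u)\cap\mathbb{A}^u$. By (A) and (B),
\[
Q(\epsilon_u)=
\prod_{j}\prod_{\substack{r>u_j\\ r\in u}}(\epsilon_r-\epsilon_{u_j})\cdot
\prod_{j}\prod_{\substack{r>u_j\\ r\notin u}}(\epsilon_r-\epsilon_{u_j})
=F_u(\epsilon_u),
\]
the two factors being $\Delta(\epsilon_u)$ and $[X(u)]|_u$. Permuting the
entries of $u$ by $\sigma$ multiplies the first factor by $\sgn(\sigma)$ and
changes neither the second factor nor $F_u(\epsilon_u)$. This
proves~\eqref{evalues}.

Now we interpolate. Each power $z^m$ is an $\base$-linear combination of the
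$f_r$ of degree at most $m$. By the bound on its degree, $Q$ is therefore an
$\base$-linear combination of the $F_a$ with $|a|\geq|u|$. For a node $b$, the
definition of $f_r$ shows that
\begin{equation}\label{etriangular}
F_a(\epsilon_b)\neq0\quad\text{if and only if}\quad
a_j\geq b_j\text{ for all }j.
\end{equation}
In particular, the $F_a$ with some $a_j\leq0$ vanish at every node. Discarding
them, we obtain $c_a\in\base$ such that
\begin{equation}\label{enewton}
Q(\epsilon_b)=\sum_{\text{nodes }a,\ |a|\geq|u|}c_a\,F_a(\epsilon_b)
\qquad\text{for every node }b.
\end{equation}

We claim that $c_b=\sgn(\sigma)$ if $b=(u_{\sigma(1)},\ldots,u_{\sigma(d)})$,
and that all the other coefficients are zero. Let $|b|\geq|u|$, and use
descending induction on $|b|$. By~\eqref{etriangular}, a term $a\neq b$ can
contribute to~\eqref{enewton} only if $|a|>|b|$. Such an $a$ is not a
rearrangement of $u$, so $c_a=0$ by induction. Hence
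$Q(\epsilon_b)=c_bF_b(\epsilon_b)$. Since $F_b(\epsilon_b)\neq0$, the claim
follows from~\eqref{evalues}.

For any $v$ in $I(d,n)$, equation~\eqref{enewton} at $b=v$ now reads
\[
\Delta(\epsilon_v)\,[X(u)]|_v
=\sum_{\sigma\in S_d}\sgn(\sigma)\prod_{j=1}^d f_{u_{\sigma(j)}}(\epsilon_{v_j})
=\det\bigl(f_{u_i}(\epsilon_{v_j})\bigr).
\]
This is Theorem~\ref{trestr}. \qed

\begin{example}
Let $d=2$, $n=4$, and $u=(2,4)$. Then $X(u)$ is cut out by the minor on rows
$3$ and $4$, and $P=\epsilon_3+\epsilon_4-x_1-x_2$. The nodes with $|a|\geq6$
are $(4,4)$, $(3,4)$, $(4,3)$, $(3,3)$, $(2,4)$, and $(4,2)$. The polynomial
$Q=(x_2-x_1)P$ vanishes at the first four, and indeed
\[
Q=(\epsilon_3-x_1)(\epsilon_4-x_1)-(\epsilon_3-x_2)(\epsilon_4-x_2)
=F_{(2,4)}-F_{(4,2)}.
\]
\end{example}

\section{Evaluation computes restriction}\label{seval}

It remains to construct the polynomial $P$. The construction is well known,
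and it has nothing to do with Schubert varieties in particular.

\begin{theorem}\label{teval}
Let $Y$ be a $T$-stable subvariety of codimension $c$ in $\gdn$. There is a
polynomial $P$ in $\base[x_1,\ldots,x_d]$, of degree at most $c$ in the $x_j$,
such that $P(\epsilon_{a_1},\ldots,\epsilon_{a_d})=[Y]|_v$ whenever
$a_1,\ldots,a_d$ are the elements of $v\in I(d,n)$ in some order.
\end{theorem}

\begin{proof}
Let $K:=T\times(\CC^*)^d$ act on the space $M$ of $n\times d$ matrices by
$(t,s)\cdot m=tms^{-1}$, with $s$ regarded as a diagonal matrix. Let $M^\circ$
be the open set of matrices of rank $d$, and let $\pi\colon M^\circ\to\gdn$ be
the smooth map taking a matrix to its column span. The closure $\Omega$ of
$\pi^{-1}(Y)$ in $M$ is $K$-stable and has codimension~$c$. Put
\[
P:=[\Omega]\in H_K^*(M)=\base[x_1,\ldots,x_d],
\]
where the $x_j$ are the coordinate characters of $(\CC^*)^d$. This polynomial
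is homogeneous of degree $c$ in the $\epsilon_k$ and $x_j$ together.

Given $a$, let $T$ act on $M$ through the homomorphism
$t\mapsto\bigl(t,(\epsilon_{a_1}(t),\ldots,\epsilon_{a_d}(t))\bigr)$ to~$K$.
For this action $\pi$ is equivariant, and the matrix $m_a$ with columns
$b_{a_1},\ldots,b_{a_d}$ is a fixed point lying over $e^v$. By~(A), the class
of $\Omega$ in $H_T^*(M)=\base$ is $P(\epsilon_{a_1},\ldots,\epsilon_{a_d})$,
and this is also its restriction to $m_a$. By~(A) again, its restriction to
$M^\circ$ is $\pi^*[Y]$, so its restriction to $m_a$ is $[Y]|_v$.
\end{proof}

\end{document}
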